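# On Universal Illuminations for Multiple Frequency Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when illuminations can be chosen, once for all coefficients, so that the solutions of $-\operatorname{div}(a\nabla u)-kqu=0$ satisfy the non-zero constraints of hybrid imaging with finitely many frequencies $k$ in a given range. In three dimensions this was known for $a$ close to a constant. We give $d+1$ explicit illuminations, depending only on the domain $\Omega\subseteq\mathbb R^d$, that enforce the constraints for all smooth $a$ and $q$ at every point of $\Omega$, with at most one exception. The coefficients may be anisotropic and of any contrast. There is no exception unless $\overline\Omega$ is diffeomorphic to a ball. In that case, if $d\ge3$, the exception is unavoidable: every finite family of illuminations, including $1,x_1,\dots,x_d$, fails at all frequencies for some smooth scalar coefficients. As an application, we obtain uniform Lipschitz stability for microwave imaging by ultrasound deformation.

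## 1. Introduction

Let $\Omega\subseteq\mathbb R^d$, $d\ge2$, be a bounded domain, and let $u^\varphi_k$ solve
$$
-\operatorname{div}(a\nabla u_k^\varphi)-k\,q\,u_k^\varphi=0\ \text{ in }\Omega,\qquad u_k^\varphi=\varphi\ \text{ on }\partial\Omega. \tag{1}
$$
Here $a$ is a real symmetric positive definite matrix, $q>0$, and $k$ lies outside the Dirichlet spectrum $\Sigma$. We call $(a,q)$ a *medium*. The available frequencies form an interval $K_{ad}=[K_{\min},K_{\max}]$, with $K_{\min}<K_{\max}$.

Reconstruction formulae in hybrid imaging require illuminations $\varphi_i$ such that, with $u^i_k=u_k^{\varphi_i}$, the quantities
$$
u_k^1,\qquad \det\begin{bmatrix}\nabla u_k^2&\cdots&\nabla u_k^{d+1}\end{bmatrix},\qquad \det\begin{bmatrix}u_k^1&\cdots&u_k^{d+1}\\ \nabla u_k^1&\cdots&\nabla u_k^{d+1}\end{bmatrix} \tag{2}
$$
do not vanish. The medium is the unknown of the inverse problem, so the illuminations should not depend on it.

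Alberti [1] proposed to achieve this by letting the frequency depend on the point. He showed that $1,x_1,\dots,x_d$ and finitely many frequencies suffice if $d=2$ and $\Omega$ is convex, or if $d=3$ and $a$ is close to a constant. A quantitative version is in [2]. The proofs use analytic continuation to $k=0$, where in the plane one has the results of [7, 11]. In three dimensions this starting point is lost. At $k=0$, every prescribed illumination produces a critical point in some smooth scalar medium [5]; see also [12].

The known results for general media fix the medium first. Complex geometric optics solutions [9, 10] are built from the coefficients. In [3], critical points are removed by using several frequencies, under a generic condition on the illumination that involves the eigenfunctions of the medium; the Jacobian is left open there. Generic [6] or random [4] illuminations enforce the constraints with more measurements, but the exceptional set again depends on the medium. None of these results gives a finite family that works for all media.

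This paper settles the question for smooth media. The answer depends on the shape of $\Omega$.

* There are $d+1$ explicit illuminations, arbitrarily close to $1,x_1,\dots,x_d$, that work for every smooth medium at every point, except possibly at a point equidistant from the whole boundary in travel time. There is at most one such point. There is none in a box, in a finite cylinder, or in a smooth domain that is not diffeomorphic to a ball.
* In a ball of dimension $d\ge3$, no finite family works for all smooth scalar media. In particular, the smallness assumption in [1, Theorem 2.3] cannot be removed.

The positive result uses high complex frequencies in place of $k=0$. Each illumination carries a dense sequence of bumps of rapidly decreasing size. At a suitable frequency the $n$-th bumps act as point sources, while the earlier ones act as smooth functions and the later ones are negligible. The point sources send waves to a given interior point from independent directions. Smooth functions only send waves along rays normal to the boundary, and we separate the two contributions by their arrival times.

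The idea of packing densely many point sources with rapidly decreasing weights into one source was used by Helin, Lassas and Oksanen [14] for a different problem, the recovery of a metric from one boundary measurement. The ansatz in our counterexample is related to Friedlander's simple progressive waves [13].

Section 2 states the results. Section 3 studies (1) at high complex frequencies, and Section 4 proves the positive results. Section 5 contains the counterexamples, and Section 6 the application.

We write $\nu$ for the Euclidean outer unit normal. A function is smooth on $\overline\Omega$ if it is the restriction of a function in $C^\infty(\mathbb R^d)$. We say that $\overline\Omega$ is a *smooth ball* if it is the image of the closed unit ball under a smooth embedding.

## 2. Main Results

Throughout, $\Omega$ is a bounded connected Lipschitz domain. We assume that $\partial\Omega$ is $C^\infty$ near each of its points that lies on the boundary of a ball contained in $\Omega$. Smooth domains, convex polyhedra and finite circular cylinders have this property.

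### 2.1. Universal Illuminations

The first definition is taken from [1].

**Definition 2.1.** Let $K\subseteq K_{ad}$ be finite. The set of measurements $K\times\{\varphi_1,\dots,\varphi_{d+1}\}$ is *complete* in $\Omega'\subseteq\Omega$, with constant $C>0$, if for each $x\in\Omega'$ there is $k\in K\setminus\Sigma$ such that the three quantities in (2) have modulus at least $C$ at $x$.

To define the illuminations, fix the following data:

* integers $m\ge1$ and $s\ge2$, and a number $c>0$;
* real functions $p_1,\dots,p_m\in C^\infty(\mathbb R^d)$;
* a smooth function $\psi\ge0$ supported in the unit ball, with $\psi(0)>0$;
* a sequence $(y_{1,n},\dots,y_{m,n})_{n\ge1}$ that is dense in $(\partial\Omega)^m$.

**Definition 2.2.** With $h_n=2^{-n!}$, the associated *lacunary illuminations* are
$$
\varphi_i(x)=p_i(x)+c\sum_{n\ge1}h_n^{s+1}\,\psi\Big(\frac{x-y_{i,n}}{h_n}\Big),\qquad i=1,\dots,m. \tag{3}
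$$

These functions belong to $C^s(\overline\Omega)$ and tend to $p_i$ in that space as $c\to0$. Every subfamily is again lacunary.

**Definition 2.3.** A point $x_0\in\Omega$ is a *centre* of a smooth medium if all points of $\partial\Omega$ are at the same distance from $x_0$ for the travel time metric $g=q\,a^{-1}$ on $\overline\Omega$.

By Lemma 3.1 below, a medium has at most one centre, and it has none unless $\overline\Omega$ is a smooth ball.

**Theorem 2.4.** *Let $\varphi_1,\dots,\varphi_{d+1}$ be lacunary illuminations and let $\Omega'\Subset\Omega$. Let $\mathcal A$ be a set of smooth media that is compact in $C^\infty(\overline\Omega)$, for instance a single medium. Suppose that no medium in $\mathcal A$ has a centre in $\overline{\Omega'}$.*

*Then there are $C,\eta>0$ such that, for every finite $\eta$-dense set $K\subseteq K_{ad}$ and every medium in $\mathcal A$, the set*
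$$K\times\{\varphi_1,\dots,\varphi_{d+1}\}$$
*is complete in $\Omega'$ with constant $C$. The frequency in Definition 2.1 can be taken at distance at least $C$ from $\Sigma$.*

The illuminations depend on neither $\mathcal A$, $\Omega'$ nor $K_{ad}$. The constants $C$ and $\eta$ are obtained by compactness and are not explicit.

The same construction handles constraints of any order. Consider a multilinear expression
$$
\zeta(u^1,\dots,u^m)=\sum_{|\alpha_1|+\dots+|\alpha_m|\le \ell}c_{\alpha_1\dots\alpha_m}\,\partial^{\alpha_1}u^1(x_0)\cdots\partial^{\alpha_m}u^m(x_0).
$$
Its symbol $\zeta_0(\xi_1,\dots,\xi_m)$ is the sum of the terms $c_{\alpha_1\dots\alpha_m}\xi_1^{\alpha_1}\cdots\xi_m^{\alpha_m}$ of total degree $\ell$. Put
$$\mathcal E=\{\xi\in\mathbb R^d:\ a(x_0)\xi\cdot\xi=q(x_0)\}.$$

**Theorem 2.5.** *Let $\varphi_1,\dots,\varphi_m$ be lacunary illuminations and let $(a,q)$ be a smooth medium. Suppose that $x_0\in\Omega$ is not a centre, and that $\zeta_0$ does not vanish identically on $\mathcal E^m$. Then the analytic function $k\mapsto\zeta(u_k^1,\dots,u_k^m)$ has only isolated zeros in $\mathbb C\setminus\Sigma$.*

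We mention two cases besides (2).

*One illumination.* Taking $m=1$ and $\ell\le1$ shows that the vectors $(u_k^1,\nabla u_k^1)(x_0)$, $k\in K_{ad}\setminus\Sigma$, span $\mathbb R^{d+1}$. Thus one illumination suffices when solutions at different frequencies can be combined, as in [8].

*Second order constraints.* Take $m=d(d+3)/2$ and $\zeta=\det(\partial^\alpha u^i)$, where $|\alpha|\le2$ and $\alpha\ne(2,0,\dots,0)$. The corresponding monomials are linearly independent on $\mathcal E$, so the theorem applies. This is the type of constraint used to recover anisotropic coefficients in [10].

### 2.2. Obstructions

The exception at the centre cannot be removed by a better choice of illuminations, or by using more of them.

**Theorem 2.6.** *Let $d\ge3$, let $\overline\Omega$ be a smooth ball and let $x_0\in\Omega$. For any $\varphi_1,\dots,\varphi_N\in C(\partial\Omega)\cap H^{1/2}(\partial\Omega)$ there are positive scalar functions $a,q\in C^\infty(\overline\Omega)$ such that*
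$$
\partial_{x_1}u_k^{\varphi_i}(x_0)=0\qquad\text{for all }k\in\mathbb C\setminus\Sigma\text{ and }i=1,\dots,N.
$$

Both determinants in (2) then vanish at $x_0$ at every frequency. Together with Theorem 2.4, this gives a dichotomy.

**Corollary 2.7.** *Let $d\ge3$. There exist illuminations that yield a complete set for every smooth medium and every $\Omega'\Subset\Omega$ if and only if $\overline\Omega$ is not a smooth ball. The same holds if only scalar media are allowed.*

In Theorem 2.4 the illuminations are less regular than the media. In general this is also necessary.

**Proposition 2.8.** *Let $\overline\Omega\subseteq\mathbb R^3$ be a smooth solid torus, $2\le s\le\infty$ and $0<\alpha<1$. For any finite family of illuminations in $C^{s,\alpha}(\partial\Omega)$ there are a medium of class $C^{s,\alpha}(\overline\Omega)$ and a closed curve in $\Omega$ along which the gradients of the solutions fail to span at every frequency.*

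### 2.3. Applications to Microwave Imaging by Ultrasound Deformation

In this modality [1, 8], $a$ is scalar and the data in $\Omega'$ are the matrices
$$
e_k^{ij}=q\,u_k^iu_k^j,\qquad E_k^{ij}=a\nabla u_k^i\cdot\nabla u_k^j .
$$

**Theorem 2.9.** *Let $\varphi_i$, $\mathcal A$, $\Omega'$ and $K$ be as in Theorem 2.4, with $\Omega'$ a Lipschitz domain. There is $C'>0$ with the following property. If $(a,q)$ and $(\tilde a,\tilde q)$ are scalar media in $\mathcal A$ whose spectra do not meet $K$, and $q=\tilde q$ on $\partial\Omega'$, then*
$$
\Big\|\frac aq-\frac{\tilde a}{\tilde q}\Big\|_{L^\infty(\Omega')}+\|q-\tilde q\|_{H^1(\Omega')}\le C'\max_{k\in K}\Big(\|e_k-\tilde e_k\|_{C^1(\overline{\Omega'})}+\|E_k-\tilde E_k\|_{C^0(\overline{\Omega'})}\Big).
$$

## 3. The Helmholtz Equation at High Complex Frequencies

Fix a smooth medium and a point $x_0\in\Omega$. The map $k\mapsto u_k^\varphi\in H^1(\Omega)$ is analytic on the connected set $\mathbb C\setminus\Sigma$. By interior regularity, so is each derivative $\partial^\alpha u_k^\varphi(x_0)$.

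### 3.1. The Geometry of First Arrivals

Extend the medium smoothly to $\mathbb R^d$ so that it is constant outside a compact set, and let $d_g$ be the distance of the complete metric $g$. Put
$$
\rho=d_g(x_0,\cdot),\qquad \rho_\partial=d_g(\cdot,\partial\Omega),\qquad L=\rho_\partial(x_0).
$$
Then $\rho+\rho_\partial\ge L$. Consider the compact sets
$$
\mathcal G=\{z\in\overline\Omega:\ \rho(z)+\rho_\partial(z)=L\},\qquad \Gamma=\mathcal G\cap\partial\Omega .
$$

**Lemma 3.1.**

1. *The boundary is smooth near $\Gamma$, the set $\mathcal G$ does not meet the cut locus of $x_0$, and $a\nabla\rho\cdot\nu>0$ on $\Gamma$.*
2. *Near $\Gamma$, the map $\xi(y)=-\nabla_xd_g(x,y)|_{x=x_0}$ is a local diffeomorphism from $\partial\Omega$ to $\mathcal E$.*
3. *The point $x_0$ is a centre if and only if $\Gamma$ is open in $\partial\Omega$. In that case $\overline\Omega$ is a smooth ball and there is no other centre.*

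*Proof.* Each point of $\mathcal G$ lies on a unit speed minimizing geodesic $\gamma:[0,L]\to\overline\Omega$ from $x_0$ to some $y\in\Gamma$. For small $\eta>0$, the open geodesic ball of radius $\eta$ about $\gamma(L-\eta)$ is a smooth subdomain of $\Omega$ with $y$ on its boundary. Hence $\partial\Omega$ is smooth near $y$, and $\gamma$ is $g$-normal to it.

Prolong $\gamma$ beyond $y$. For small $\eta$, the point $\gamma(L+\eta)$ is at distance $\eta$ from $\overline\Omega$. Every path joining it to $x_0$ crosses $\partial\Omega$, and so has length at least $L+\eta$. Thus $\gamma$ is minimizing beyond $y$, which proves (1).

The covector $\xi(y)$ is dual to the initial velocity of the geodesic from $x_0$ to $y$. In geodesic polar coordinates, $\xi$ is therefore the angular projection. Since $\partial\Omega$ is transversal to the radial direction near $\Gamma$, we obtain (2).

If $x_0$ is a centre, then $\Gamma=\partial\Omega$. Conversely, suppose that $\Gamma$ is open. Then $\xi(\Gamma)$ is open and compact, so it equals $\mathcal E$. Every geodesic from $x_0$ therefore reaches $\partial\Omega$ at time $L$ and is minimizing beyond that time. Hence the exponential map embeds the closed ball of radius $L$.

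The interior of the image lies in $\Omega$, and its boundary lies in $\partial\Omega$. By connectedness the image is $\overline\Omega$, and $x_0$ is a centre. Finally, $\rho_\partial=L-\rho$ in $\Omega$, so a centre is the unique maximum point of $\rho_\partial$ in $\Omega$. ∎

### 3.2. An Expansion of the Solution

We now take
$$k=-\tau^2,\qquad \tau=\mu+i\omega,\qquad \mu,\omega\ge1,$$
and write $u=u_k^\varphi$, with $\varphi\in C^1(\overline\Omega)$. Constants are independent of $\tau$ and $\varphi$. We begin with an estimate of Agmon type.

**Lemma 3.2.** *We have $\|e^{\mu\rho_\partial}u\|_{L^2(\Omega)}\le C|\tau|^3\|\varphi\|_{C^1}$.*

*Proof.* Let $\mathcal B(f,h)=\int_\Omega (a\nabla f\cdot\nabla\bar h+\tau^2qf\bar h)$ and $\kappa=\mu-1$. Write
$$u=\varphi\,(1-\mu\rho_\partial)_++e^{-\kappa\rho_\partial}w,\qquad w\in H_0^1(\Omega).$$
Put $X^2=\int a\nabla w\cdot\nabla\bar w$ and $Y^2=\int q|w|^2$. Since $a\nabla\rho_\partial\cdot\nabla\rho_\partial=q$ almost everywhere,
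$$
\mathcal B(e^{-\kappa\rho_\partial}w,e^{\kappa\rho_\partial}w)=X^2+(\tau^2-\kappa^2)Y^2+2i\kappa Z, \tag{4}
$$
where $Z$ is real and $|Z|\le XY$. The real part of $\bar\tau$ times (4) is
$$
\mu X^2+\mu(|\tau|^2-\kappa^2)Y^2+2\kappa\omega Z\ \ge\ (\mu-\kappa)(X^2+\omega^2Y^2)\ \ge\ X^2+Y^2 .
$$
By the equation, (4) also equals $-\mathcal B(\varphi(1-\mu\rho_\partial)_+,e^{\kappa\rho_\partial}w)$. This has modulus at most $C|\tau|^2\|\varphi\|_{C^1}(X+Y)$, because $\kappa\rho_\partial\le1$ on the support of the first argument. Hence $Y\le C|\tau|^3\|\varphi\|_{C^1}$, and the lemma follows. ∎

**Proposition 3.3.** *There are $\varepsilon>0$, a compact neighbourhood $\Gamma_1$ of $\Gamma$ in $\partial\Omega$ near which $\partial\Omega$ and $\rho$ are smooth, and a smooth function $\beta$ supported in $\Gamma_1$ and positive on $\Gamma$, with the following property. For every multi-index $\alpha$ and every $N$,*
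$$
e^{\tau L}\,\tau^{-\frac{d-1}2-|\alpha|}\,\partial^\alpha u(x_0)=\int_{\partial\Omega}e^{-\tau(\rho(y)-L)}B_\alpha(y,\tau)\varphi(y)\,dS(y)+R, \tag{5}
$$
*where*
$$|R|\le C\big(|\tau|^{-N}+|\tau|^3e^{-\varepsilon\mu}\big)\|\varphi\|_{C^1}.$$
*Here $B_\alpha$ depends on $N$ but not on $\varphi$. It is a polynomial in $1/\tau$ whose coefficients are smooth and supported in $\Gamma_1$, and its constant term is $\beta\,\xi^\alpha$.*

*Proof.* Let $P=-q^{-1}\operatorname{div}(a\nabla\,\cdot\,)$. We build an approximate Green function from a direct wave and a reflected wave.

*The direct wave.* We use Hadamard's parametrix [15, §17.4]. Let $F_j(|z|)$ be the inverse Fourier transform of $j!\,(|\cdot|^2+\tau^2)^{-j-1}$ on $\mathbb R^d$. Off the cut locus, integration along geodesics gives smooth functions $U_j(x,z)$, with $U_0>0$, such that
$$
(P_z+\tau^2)\sum_{j=0}^JU_jF_j(d_g(x,z))=q^{-1}\delta_x+(P_zU_J)\,F_J(d_g(x,z)).
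$$
By Lemma 3.1, this holds near $\{x_0\}\times\mathcal G$.

With $p=j+1-d/2$, the function $F_j(r)$ is a positive multiple of $(r/\tau)^pK_p(\tau r)$, where $K_p$ is the modified Bessel function. For $p>0$ and bounded $r$, it is $O(|\tau|^{-p}e^{-\mu r})$. Its derivative with respect to $r^2$ is $-F_{j-1}/4$.

Apply $\partial_x^\alpha$ to the parametrix at $x=x_0$. Outside a small fixed ball about $x_0$, use a cutoff to replace the Bessel functions by their truncated large argument expansions. Given $N'$, for large $J$ we obtain a distribution $H$ near $\mathcal G$ satisfying
$$
(P+\tau^2)H=q^{-1}\partial_x^\alpha\delta_x|_{x=x_0}+O(|\tau|^{-N'}e^{-\mu\rho}).
$$
Near $\Gamma$ it is a finite sum
$$
H=\tau^{\frac{d-3}2+|\alpha|}e^{-\tau\rho}\sum_j\tau^{-j}A_j,\qquad A_0=A\,\xi^\alpha,
$$
where the $A_j$ are smooth and $A>0$ is independent of $\alpha$.

*The reflected wave.* The rays are transversal to the boundary near $\Gamma$. The method of characteristics therefore gives a smooth function $\rho_*$ near $\Gamma$ with $a\nabla\rho_*\cdot\nabla\rho_*=q$ and
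$$
\rho_*=\rho,\qquad a\nabla\rho_*\cdot\nu=-a\nabla\rho\cdot\nu\qquad\text{on }\partial\Omega .
$$
At points of $\Omega$ close to $\Gamma$ we have $\rho_*>\rho$. Hence $\rho_*+\rho_\partial\ge L$ near $\Gamma$ in $\overline\Omega$, with equality only on $\Gamma$.

Solving the transport equations along the reflected rays, with boundary values $A_j$, gives a finite sum
$$
H_*=\tau^{\frac{d-3}2+|\alpha|}e^{-\tau\rho_*}\sum_j\tau^{-j}A_{*j}
$$
such that $H_*=H$ on $\partial\Omega$ and $(P+\tau^2)H_*=O(|\tau|^{-N'}e^{-\mu\rho_*})$. The neighbourhoods on which $H$ and $H_*$ are defined do not depend on $\alpha$ or $N'$.

*Green's formula.* Choose smooth cutoffs $\chi$ and $\chi_*$ supported in these neighbourhoods, with $\chi=1$ near $\mathcal G$, $\chi_*=1$ near $\Gamma$, and $\chi=\chi_*$ on $\partial\Omega$. Let $\Gamma_1$ be the support of their common boundary value. By compactness there is $\varepsilon>0$ such that, in $\overline\Omega$,
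$$
\rho+\rho_\partial\ge L+\varepsilon\ \text{ on }\operatorname{supp}\nabla\chi,\qquad \rho_*+\rho_\partial\ge L+\varepsilon\ \text{ on }\operatorname{supp}\nabla\chi_* .
$$
The distribution $W=\chi H-\chi_*H_*$ vanishes on $\partial\Omega$ and satisfies $(P+\tau^2)W=q^{-1}\partial_x^\alpha\delta_x|_{x=x_0}+f$, where
$$
e^{-\mu\rho_\partial}|f|\le Ce^{-\mu L}\big(|\tau|^{-N'}+|\tau|^{\frac{d-1}2+|\alpha|}e^{-\varepsilon\mu}\big).
$$
Green's formula gives
$$
\partial^\alpha u(x_0)=-\int_{\partial\Omega}\varphi\,a\nabla W\cdot\nu\,dS-\int_\Omega q\,u\,f .
$$
The first term has the form stated in (5), with $\beta=2\chi A\,a\nabla\rho\cdot\nu$. The second is estimated by Lemma 3.2, with $N'=N+3$. ∎

## 4. Construction of Complete Sets of Measurements

### 4.1. General Constraints

*Proof of Theorem 2.5.* By analyticity, it suffices to show that
$$D(\tau)=\zeta(u^1_{-\tau^2},\dots,u^m_{-\tau^2})$$
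is not identically zero. Let $\varepsilon$, $\Gamma_1$ and $\beta$ be given by Proposition 3.3.

*Step 1: choice of the source points.* By Lemma 3.1, some point of $\Gamma$ is not interior to $\Gamma$ in $\partial\Omega$. Take a small connected neighbourhood of it in $\partial\Omega$ on which $\beta>0$, $\rho<L+\varepsilon/(2m)$, and $\xi$ is a diffeomorphism onto its image. The function $\rho$ is not constant there. Hence this neighbourhood contains a nonempty open set $V$ on which $d(\rho|_{\partial\Omega})\ne0$.

We claim that almost every $y^*\in V^m$ has the following two properties.

(a) $\zeta_0(\xi(y_1^*),\dots,\xi(y_m^*))\ne0$.

(b) For every nonempty $I\subseteq\{1,\dots,m\}$, the function $\sum_{i\in I}\rho(y_i)$ on $(\partial\Omega)^I$ has no critical point in $\Gamma_1^I$ with value $\sum_{i\in I}\rho(y_i^*)$.

Indeed, $\zeta_0$ is a nonzero analytic function on the connected manifold $\mathcal E^m$, so its zero set is null. This gives (a). The critical values in (b) form a null set by Sard's theorem, and $y^*\mapsto\sum_{i\in I}\rho(y_i^*)$ is a submersion on $V^m$. This gives (b).

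Fix such a $y^*$. Let $n\to\infty$ along a subsequence for which $y_{i,n}\to y_i^*$ for all $i$. For large $n$,
$$T_n:=\sum_{i=1}^m(\rho(y_{i,n})-L)<\varepsilon/2 .$$

*Step 2: choice of the frequencies.* Put $Q=2m(s+d)$ and
$$
\lambda=h_n^{-1/2},\qquad \mu=\frac{2(Q+4)}{\varepsilon}\log\lambda,\qquad \tau=\mu+i\lambda t,\quad t\in[1,2].
$$
Apply (5) with $N=2Q+5$. The integrals in (5) are bounded, and the remainders are $O(\lambda^{-2Q-5})$. Therefore
$$
\widetilde D(\tau):=e^{m\tau L}\tau^{-\frac{m(d-1)}2-\ell}D(\tau)=\mathcal I[\varphi_1,\dots,\varphi_m]+O(\lambda^{-2Q-5}),
$$
where
$$
\mathcal I[f_1,\dots,f_m]=\int_{(\partial\Omega)^m}e^{-\tau\sum_i(\rho(y_i)-L)}B(y,\tau)\prod_if_i(y_i)\,dS(y).
$$
Here $B$ is a polynomial in $1/\tau$ with smooth coefficients supported in $\Gamma_1^m$. Its constant term is
$$B_0(y)=\zeta_0(\xi(y_1),\dots,\xi(y_m))\prod_i\beta(y_i),$$
so $B_0(y^*)\ne0$ by (a).

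Fix $\vartheta\in C_c^\infty(1,2)$ with integral one. To select the total arrival time $T_n$, define
$$\langle F\rangle=\int e^{\tau T_n}F(\tau)\,\vartheta(t)\,dt .$$
Since $|e^{\tau T_n}|\le\lambda^{Q+4}$, we have
$$
\langle\widetilde D\rangle=\langle\mathcal I[\varphi_1,\dots,\varphi_m]\rangle+O(\lambda^{-Q-1}). \tag{6}
$$

*Step 3: separation of scales.* Write $\varphi_i=\varphi_i^<+\psi_i+\varphi_i^>$. Here $\psi_i$ is the $n$-th bump in (3), $\varphi_i^>$ is the sum of the later bumps, and $\varphi_i^<$ contains $p_i$ and the earlier ones. Since $h_{n-1}^{-1}=\lambda^{2/n}$ and $h_{n+1}=\lambda^{-2(n+1)}$, for every $j$ we have
$$
\|\varphi_i^<\|_{C^j}\le C_j\lambda,\qquad \|\varphi_i^>\|_{C^0}\le C_j\lambda^{-j}. \tag{7}
$$
Expand the right-hand side of (6) by multilinearity. By (7), every term containing some $\varphi_i^>$ is $O(\lambda^{-Q-1})$.

Next consider a term containing $\varphi_i^<$ for $i$ in a nonempty set $I$, and $\psi_i$ for $i\notin I$. Fix $y_i\in\operatorname{supp}\psi_i$ for $i\notin I$. In the remaining variables $(t,(y_i)_{i\in I})$ we have an oscillatory integral with factor $e^{-i\lambda\Theta_n}$, where
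$$\Theta_n=t\sum_{i=1}^m\big(\rho(y_i)-\rho(y_{i,n})\big).$$
Uniformly in the fixed variables, $\Theta_n$ converges with all derivatives to
$$t\sum_{i\in I}\big(\rho(y_i)-\rho(y_i^*)\big).$$
By (b), this function has no critical point in $[1,2]\times\Gamma_1^I$.

The amplitude is compactly supported in that set. By (7), and because $\mu=O(\log\lambda)$, its $C^j$ norm is at most $C_j\lambda^{Q+5+m}$ for every $j$. The exponent does not depend on $j$, so repeated integration by parts shows that the term is $O(\lambda^{-Q-1})$.

Only $\langle\mathcal I[\psi_1,\dots,\psi_m]\rangle$ remains. On the support of its integrand $|y_i-y_{i,n}|\le h_n$, and $|\tau|h_n\to0$. As $\psi_i\ge0$, it follows that
$$
\langle\mathcal I[\psi_1,\dots,\psi_m]\rangle=\big(B_0(y^*)+o(1)\big)\prod_i\int_{\partial\Omega}\psi_i\,dS .
$$
Each integral in the product is at least a positive constant times $h_n^{s+d}$. So this term has modulus at least a positive constant times $\lambda^{-Q}$. By (6), $\langle\widetilde D\rangle\ne0$ for large $n$, and hence $D\not\equiv0$. ∎

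### 4.2. Complete Sets

The passage to finitely many frequencies follows the compactness argument of [1].

*Proof of Theorem 2.4.* The symbols of the three quantities in (2) are
$$
1,\qquad \det\begin{bmatrix}\xi_2&\cdots&\xi_{d+1}\end{bmatrix},\qquad \det\begin{bmatrix}1&\cdots&1\\ \xi_1&\cdots&\xi_{d+1}\end{bmatrix}.
$$
None vanishes identically for $\xi_i\in\mathcal E$, because an ellipsoid is not contained in an affine hyperplane. By Theorem 2.5, for each $(a,q,x)\in\mathcal A\times\overline{\Omega'}$ there is $k\notin\Sigma$ in the interior of $K_{ad}$ at which all three quantities are nonzero.

Away from resonances, the solution operator of (1) depends continuously on $(a,q,k)$. By interior Schauder estimates, so does the solution in $C^1(\overline{\Omega'})$. Hence there are a neighbourhood of $(a,q,x)$ and an open interval about $k$ on which $\operatorname{dist}(k,\Sigma)$ and the moduli of the three quantities have a common positive lower bound.

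Finitely many of these neighbourhoods cover $\mathcal A\times\overline{\Omega'}$. For small $\eta$, every $\eta$-dense subset of $K_{ad}$ meets all the corresponding intervals. ∎

**Remark 4.1.** The continuity just used holds for $(a,q)\in C^{0,\alpha}\times L^\infty$ and $\varphi_i\in C^1$. The conclusion therefore persists for all media close to $\mathcal A$ in these norms. It also persists if the series (3) is truncated after a number of terms depending on $\mathcal A$, $\Omega'$ and $K_{ad}$.

**Remark 4.2.** In a smooth ball, a centre can often be excluded a priori. Suppose that the eigenvalues of $a/q$ lie in $[c_-^2,c_+^2]$. If $x_0$ is a centre, then $B(x_0,c_-L)\subseteq\Omega\subseteq B(x_0,c_+L)$. So there is no centre when the ratio of the circumradius of $\Omega$ to its inradius exceeds $c_+/c_-$.

## 5. Failure of the Constraints at All Frequencies

In this section, $\Phi$ denotes the real span of the given illuminations and of the constant $1$. Complex illuminations are first split into real and imaginary parts.

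### 5.1. Scalar Media in a Ball

We construct a medium in which the field of a dipole at $x_0$ has the same boundary flux, up to a factor, at all frequencies. We then make this flux orthogonal to $\Phi$.

Translate so that $x_0=0$. Choose finitely many points $z_j\in\partial\Omega$ such that no nonzero element of $\Phi$ vanishes at all of them. Call a pair $\sigma\in C^\infty(\overline\Omega)$, $G\in C^\infty(\overline\Omega\setminus\{0\})$ *admissible* if:

* $\sigma=x_1$ and $G=|x|^{-d}-1$ near $0$;
* $G=0$ on $\partial\Omega$, and $\sigma(z_j)=0$ for all $j$;
* $\nabla G$ never vanishes;
* $\nabla\sigma$ and $\nabla G$ are linearly independent on $S\setminus\{0\}$, where $S=\{\sigma=0\}$.

For such a pair $G>0$ in $\Omega\setminus\{0\}$, since $G$ has no interior minimum.

**Lemma 5.1.** *There is an admissible pair such that $V=\Delta\sigma/\sigma$ extends smoothly to $\overline\Omega$ and*
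$$T:=2\nabla\sigma\cdot\nabla G+\sigma\Delta G=0 .$$

*Proof.* There is a diffeomorphism $F$ from $\overline\Omega$ onto the closed unit ball that is the identity near $0$. Since $d\ge3$, an isotopy of the sphere moves any finite set of points to the equator. We may therefore assume that $F_1(z_j)=0$ for all $j$. The pair $(F_1,|F|^{-d}-1)$ is admissible. We correct it in four steps, none of which changes it near $0$.

Here $O(w^j)$ denotes $w^j$ times a smooth function. We use the identity
$$
\Delta(w^{j+2}f)=(j+2)(j+1)|\nabla w|^2f\,w^j+O(w^{j+1}). \tag{8}
$$
Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. In each correction, $\eta>0$ is chosen sufficiently small.

*Step 1.* Applying (8) with $w=G$ and $j=0,1,2$, we find a smooth $f$ near $\partial\Omega$ such that $\Delta(\sigma G+G^2f)=O(G^3)$. Replace $\sigma$ by $\sigma+\chi(G/\eta)Gf$. This changes $\sigma$ and its derivatives along the level sets of $G$ by at most $C\eta$, and it does not change $\sigma$ on $\partial\Omega$. So the pair remains admissible, and now $\Delta(\sigma G)=O(G^3)$ near $\partial\Omega$.

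*Step 2.* Applying (8) with $w=\sigma$ and $j=0,1$, we find a smooth $f$ near $S$, vanishing near $0$, such that $\Delta(\sigma+\sigma^2f)=O(\sigma^2)$. Put $h=1+\chi(\sigma/\eta)\sigma f$ and replace $(\sigma,G)$ by $(h\sigma,G/h)$.

The derivatives of $G$ along the level sets of the old $\sigma$ change by at most $C\eta$, and only near $S$. So the pair remains admissible. Now $\Delta\sigma=O(\sigma^2)$, and the product $\sigma G$ is unchanged. Hence
$$T=\Delta(\sigma G)-G\Delta\sigma$$
vanishes near $0$, and vanishes to order at least three on $S\cap\partial\Omega$.

*Step 3.* We keep these two properties of $T$ and arrange that $T=O(\sigma^j)$, successively for $j=1,2,3$. Suppose that $T=\sigma^{j-1}e$ with $e$ smooth. Near $S\cap\partial\Omega$, the functions $\sigma$ and $G$ are part of a coordinate system. Hence $e=G^{4-j}\tilde e$ on $S$, for some $\tilde e\in C^\infty(\overline\Omega)$ vanishing near $0$. Add to $G$ the function
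$$
-\chi(\sigma/\eta)\,\frac{\sigma^jG^{4-j}\tilde e}{j(j+1)|\nabla\sigma|^2}.
$$
It vanishes on $\partial\Omega$, and the pair remains admissible as in Step 2. Since
$$
(2\nabla\sigma\cdot\nabla+\sigma\Delta)(\sigma^jf)=j(j+1)|\nabla\sigma|^2f\,\sigma^{j-1}+O(\sigma^j),
$$
the new $T$ is $O(\sigma^j)$. The correction vanishes to order four on $S\cap\partial\Omega$, so $T$ still vanishes there to order three.

*Step 4.* Now $T=\sigma^3e$. In particular, $\nabla G$ is tangent to $S$. Every trajectory of $-\nabla G$ runs from $0$ to $\partial\Omega$ and meets the boundary transversally. So there is a smooth function $w$, vanishing near $0$, with
$$2\nabla G\cdot\nabla w=-\sigma^2e .$$
Since the flow preserves $S$, we have $w=O(\sigma^2)$.

Replace $\sigma$ by $e^w\sigma$. The new $T$ equals $e^w(T+2\sigma\nabla w\cdot\nabla G)=0$. The function $\sigma$ has changed by $O(\sigma^3)$, so $\Delta\sigma=O(\sigma)$, and $V$ is smooth. ∎

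*Proof of Theorem 2.6.* Take the pair given by Lemma 5.1 and set
$$r=(1+G)^{-1/d},\qquad n=|\nabla r|^2 .$$
Then $r=|x|$ near $0$, $r=1$ on $\partial\Omega$, and $n$ extends to a smooth positive function on $\overline\Omega$. The equation $T=0$ reads $2\nabla\sigma\cdot\nabla r+\sigma\Delta r=(d+1)\sigma n/r$. Hence, for every function $f$ of one variable,
$$
(\Delta-V)\big(\sigma f(r)\big)=n\,\sigma\Big(f''+\frac{d+1}rf'\Big)\qquad\text{in }\Omega\setminus\{0\}. \tag{9}
$$

*Choice of the medium.* There is a smooth function $b_0>0$ on $\partial\Omega$ such that
$$
\int_{\partial\Omega}b_0\,\sigma\,|\nabla r|\,\varphi\,dS=0\qquad\text{for all }\varphi\in\Phi. \tag{10}
$$
Otherwise, as $b_0$ varies, these functionals would form a convex subset of $\Phi^*$ not containing zero. Separation in finite dimension would then give a nonzero $\varphi\in\Phi$ with $\sigma\varphi\ge0$ on $\partial\Omega$. But $\sigma|_{\partial\Omega}$ changes sign at each $z_j$, so $\varphi(z_j)=0$ for all $j$. This contradicts the choice of the $z_j$.

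Choose a constant $\Lambda$ with $V+\Lambda n>0$, and solve
$$\Delta b=(V+\Lambda n)b\ \text{ in }\Omega,\qquad b=b_0\ \text{ on }\partial\Omega .$$
The solution is smooth, and it is positive by the strong maximum principle. Define
$$a=b^2,\qquad q=b^2n .$$
Then $u$ solves the equation in (1) if and only if $v=bu$ solves
$$
\Delta v-Vv+(k-\Lambda)nv=0. \tag{11}
$$

*The dipole.* Fix $k\notin\Sigma$, and let $f$ solve
$$
f''+\frac{d+1}rf'+(k-\Lambda)f=0,\qquad f(1)=0,\quad f'(1)=1 .
$$
By (9), $w=\sigma f(r)$ solves (11) away from $0$. On the boundary, $w=0$ and $\partial_\nu w=\sigma|\nabla r|$.

The indicial exponents at $r=0$ are $0$ and $-d$. If $f$ were the regular solution, it would be analytic in $r^2$, and $w/b$ would be a Dirichlet eigenfunction with eigenvalue $k$. This is excluded. Hence $f\sim c_0r^{-d}$ and $f'\sim-d\,c_0r^{-d-1}$ as $r\to0$, with $c_0\ne0$.

Take $\varphi\in\Phi$ and $v=bu_k^\varphi$. Green's formula and Taylor's expansion of $v$ at $0$ give
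$$
\int_{\partial\Omega}b_0\,\sigma|\nabla r|\,\varphi\,dS=\lim_{t\to0}\int_{|x|=t}(v\,\partial_rw-w\,\partial_rv)\,dS=-c_0\,|\mathbb S^{d-1}|\,\partial_{x_1}v(0).
$$
Here the term containing $v(0)$ integrates to zero, because $w$ is odd near $0$.

By (10), $\partial_{x_1}(bu_k^\varphi)(0)=0$ for all $k\notin\Sigma$ and $\varphi\in\Phi$. The choice $k=0$, $\varphi=1$ gives $\partial_{x_1}b(0)=0$. Hence $\partial_{x_1}u_k^\varphi(0)=0$. ∎

### 5.2. The Role of Regularity

*Proof of Proposition 2.8.* Identify $\overline\Omega$ with the product of the closed unit disc and a circle, with cylindrical coordinates $(\varrho,\theta,z)$. Consider the boundary diffeomorphism
$$(\theta,z)\mapsto(\theta+M\sin z',z'),\qquad z'=z+M\sin\theta .$$
It is isotopic to the identity, so it extends to $\overline\Omega$.

Fix $z$ and take $M$ large. On each of the arcs $|\theta|\le2\pi/M$ and $|\theta-\pi|\le2\pi/M$, the variable $z'$ covers the whole circle. The image of each arc therefore follows a translate of the graph $\theta=M\sin z'$ to within $2\pi/M$. So both images become dense in $\partial\Omega$ as $M\to\infty$, uniformly in $z$.

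Change the identification by this diffeomorphism. The unit sphere of $\Phi$ is equicontinuous, so for large $M$ the following holds: for each $z$, no nonzero $\varphi\in\Phi$ satisfies $\varphi(\theta,z)\cos\theta\ge0$ for all $\theta$.

It follows that, for each $z$, the linear map
$$
b_0\mapsto\Big(\varphi\mapsto\int_0^{2\pi}b_0(\theta)\,\varphi(\theta,z)\cos\theta\,d\theta\Big)
$$
from smooth functions on the circle to $\Phi^*$ is onto. By the separation argument used for (10), its kernel contains a positive function. For nearby $z$, correct this function within a fixed finite dimensional complement of the kernel, so that it stays in the kernel. A partition of unity in $z$ then gives a positive $b_0\in C^{s,\alpha}(\partial\Omega)$ with
$$
\int_0^{2\pi}b_0\,\varphi\cos\theta\,d\theta=0\qquad\text{for all }z\text{ and all }\varphi\in\Phi. \tag{12}
$$

Let $g_0$ be the flat product metric transported to $\overline\Omega$. Let $b\in C^{s,\alpha}(\overline\Omega)$ be the $g_0$-harmonic extension of $b_0$, which is positive. Put
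$$a=b^2\sqrt{\det g_0}\;g_0^{-1},\qquad q=b^2\sqrt{\det g_0}.$$
Then $v=bu_k^\varphi$ solves $\Delta_{g_0}v+kv=0$. Its $\cos\theta$ Fourier component solves the same equation, and has zero boundary values by (12). This component therefore vanishes when $k\notin\Sigma$.

Thus the derivative of $v$ in the direction $\theta=0$ vanishes on the circle $\varrho=0$. Taking $k=0$ and $\varphi=1$, the same is true of $b$. Hence it is true of every $u_k^\varphi$. ∎

## 6. Applications to Microwave Imaging by Ultrasound Deformation

Put $\gamma=a/q$. We use the reconstruction identities of [8] and [1, Theorems 2.6 and 2.7], which follow from (1) by direct computation:
$$
\gamma\,\Big|\nabla\frac{e_k}{\operatorname{tr}e_k}\Big|^2=2\,\frac{\operatorname{tr}e_k\operatorname{tr}E_k-\operatorname{tr}(e_kE_k)}{(\operatorname{tr}e_k)^2}\qquad\text{where }\operatorname{tr}e_k>0, \tag{13}
$$
$$
\operatorname{div}\big(\gamma\nabla\operatorname{tr}e_k-\gamma\operatorname{tr}e_k\,\nabla\log q\big)=2(\operatorname{tr}E_k-k\operatorname{tr}e_k). \tag{14}
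$$

*Proof of Theorem 2.9.* Let $\delta$ be the maximum on the right-hand side of the estimate. The left-hand side is bounded on $\mathcal A$, so we may assume that $\delta$ is small.

Let $K'$ consist of the frequencies in $K$ at distance at least $C$ from the spectrum of $(a,q)$, with $C$ as in Theorem 2.4. For $k\in K'$, the solutions $u_k^i$ are bounded in $C^1(\overline{\Omega'})$, uniformly over $\mathcal A$.

Fix $x\in\Omega'$ and take $k\in K'$ given by Theorem 2.4. The first constraint in (2) bounds $\operatorname{tr}e_k(x)$ from below. Expanding the third along its first two rows gives a uniform lower bound at $x$ for
$$
\operatorname{tr}e_k\operatorname{tr}E_k-\operatorname{tr}(e_kE_k)=aq\sum_{i<j}|u_k^i\nabla u_k^j-u_k^j\nabla u_k^i|^2 .
$$
So the coefficient of $\gamma$ in (13) is bounded from below. Thus (13) expresses $\gamma(x)$ as a function of $(e_k,\nabla e_k,E_k)(x)$ that is Lipschitz on a neighbourhood of uniform size, with a uniform constant. Hence $\|\gamma-\tilde\gamma\|_{L^\infty(\Omega')}\le C'\delta$.

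Now set $e=\sum_{k\in K'}\operatorname{tr}e_k$, which has a uniform positive lower bound in $\Omega'$. Sum (14) over $K'$ for each of the two media, and subtract. The function $w=\log q-\log\tilde q\in H_0^1(\Omega')$ satisfies
$$
\operatorname{div}(\gamma e\nabla w)=\operatorname{div}F+f,\qquad \|F\|_{L^\infty}+\|f\|_{L^\infty}\le C'\delta .
$$
Testing with $w$ gives $\|w\|_{H^1(\Omega')}\le C'\delta$, and the estimate for $q-\tilde q$ follows. ∎
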